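\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=0.95in]{geometry}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\GL}{GL}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Clebsch--Gordan coefficients and the weak Lefschetz property]{Clebsch--Gordan coefficients and the weak Lefschetz property of almost complete intersections with a small puncture}
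\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The undecided cases of the weak Lefschetz property for ideals $(x^a,y^b,z^c,x^\alpha y^\beta z^\gamma)$ in characteristic zero are described by a $3\times3$ magic square and the side length of a puncture. We prove that the property holds if the line sum $J$ of the square is large, the puncture has side length at most $c(\varepsilon)J/\log J$, and the square has distance at least $\varepsilon J$ from all squares with a zero entry or with two equal rows or columns. This gives an asymptotic form of a conjecture of Migliore, Mir\'o-Roig, and Nagel for small punctures. It also determines the interior directions in which zeros of Clebsch--Gordan coefficients accumulate: they are exactly the directions of the trivial zeros. The proof is arithmetic and rests on a lower bound for heights.
\end{abstract}

\maketitle

\section{Introduction}

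A standard graded Artinian algebra has the \emph{weak Lefschetz property} if multiplication by some linear form has maximal rank from each degree to the next. In characteristic zero, this holds for monomial complete intersections \cite{St} and for all complete intersections in three variables \cite{HMNW}. With one more generator, the problem is open already for the ideals
\[
I=(x^a,y^b,z^c,x^\alpha y^\beta z^\gamma)\subset R=K[x,y,z].
\]
The work in \cite{BK,MMN,CN} reduces it to the nonvanishing of a signed count of the lozenge tilings of a hexagon with a triangular puncture. If the side length $M$ of the puncture is even, then all signs agree. For odd $M$, the problem has been decided for special positions of the puncture (see \cite{CEKZ,CN}), and Rosengren \cite{Ro} gave a formula for the count whose complexity grows with the distance of the puncture from the center. For level algebras, Migliore, Mir\'o-Roig, and Nagel \cite{MMN} conjectured that, with two exceptions, the count vanishes only for mirror symmetric regions. Booth and Vraciu \cite{BV1,BV2} recently confirmed this in further cases. These include all large $M$ for certain fixed triples $(\alpha,\beta,\gamma)$, and some families in which an exponent is within a bounded distance of its extreme value.

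Small punctures present a different difficulty. Both exceptions in the conjecture have $M=1$. In this case the count is, up to a nonzero factor, a Clebsch--Gordan coefficient of $SU(2)$. It oscillates in most of the parameter space, so estimates of its size do not exclude zeros. Classifying these zeros is itself an old open problem (see \cite{RVSR,Pa,Do}). The coefficients are indexed by $3\times 3$ magic squares, and there are \emph{trivial} zeros at squares with two equal rows or columns. The nontrivial zeros have been studied by computer and when the distance from the boundary, or from a closed-form evaluation, is bounded.

We show that, away from the boundary, the zeros accumulate only in the directions of the trivial ones (see Corollary~\ref{cor:zeros}). The same restriction applies to failures of the weak Lefschetz property whenever $M$ is at most a small multiple of $J/\log J$, where $J=\alpha+\beta+\gamma$ (see Theorem~\ref{thm:wlp}). For such punctures, the conjecture of \cite{MMN} thus holds with finitely many exceptions in every closed cone of distinct exponents $\alpha,\beta,\gamma$ that avoids the boundary (see Corollary~\ref{cor:level}). We do not prove the full conjecture; Remark~\ref{rem:open} lists what remains.

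In Section~\ref{sec:magic}, we attach a rational point of $\PP^1$ to each magic square and study its $p$-adic valuations. In Section~\ref{sec:heights}, we show that the height of this point grows linearly in all interior directions other than those of the trivial zeros (see Theorem~\ref{thm:height}). This part uses Landau's step functions for factorial ratios, the idea that congruence preserving sequences of slow growth are rigid (see \cite{PZ}), and the $p$-adic determinant method (see \cite{HB}). In Section~\ref{sec:aci}, we prove that failure of the weak Lefschetz property forces the height to be $O(M\log J)$, and we compare the two bounds.

\section{Magic squares}\label{sec:magic}

This section introduces the sums to be studied and describes their valuations. We write $\val_p$ for the $p$-adic valuation. For a vector, it denotes the least valuation of a coordinate. All norms are maximum norms.

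\subsection{Clebsch--Gordan sums}

A \emph{magic square} is a real $3\times3$ matrix $\rho$ whose rows and columns have a common sum $J=J(\rho)$. It is \emph{mirrored} if two rows or two columns are equal. Let $\cM\cong\ZZ^5$ be the lattice of integer magic squares, $\cM_+$ the subset with nonnegative entries, and $\one$ the square of ones. We identify $\sigma\in S_3$ with its permutation matrix. Each $\rho\in\cM_+$ is a sum of $J$ permutations.

The even permutations sum to $\one$, as do the odd ones, and this is the only linear relation. Hence the real solutions of $\rho=\sum_\sigma n_\sigma\sigma$ form a line, on which we use the coordinate $k=n_{\id}$. For $\rho\in\cM$, each $n_\sigma-\sgn(\sigma)k$ is an integer constant. The nine entries of $\rho$ are the nine sums $n_\sigma+n_\tau$ with $\sigma$ even and $\tau$ odd. Put
\[
\omega(k)=\prod_\sigma\frac1{\Gamma(n_\sigma+1)},\qquad \epsilon(k)=\prod_{\tau\text{ odd}}(-1)^{n_\tau}\quad(k\in\ZZ),
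\]
and, for a polynomial $f$ on the line, define the finite sums
\[
L_\rho(f)=\sum_{k\in\ZZ}\epsilon(k)(\omega f)(k),\qquad L'_\rho(f)=\sum_{k\in\ZZ}\epsilon(k)(\omega f)'(k).
\]
The number $F(\rho)=L_\rho(1)$ is the coefficient of $\prod X_{ij}^{\rho_{ij}}$ in $\det(X_{ij})^J/J!$. Up to a nonzero factor, it is the Clebsch--Gordan coefficient with Regge square $\rho$ (see \cite{Re}). If $\rho$ is mirrored and $J$ is odd, then $F(\rho)=0$.

We identify the lines of $\rho$ and $\rho-\sigma$ by lowering $n_\sigma$ by one. Then
\begin{equation}\label{eq:shift}
L_{\rho-\sigma}(f)=\sgn(\sigma)L_\rho(n_\sigma f),
\end{equation}
and likewise for $L'$. Let $S_+$ and $S_-$ be the products of the $n_\sigma$ over the even and the odd permutations, respectively, and set
\[
(\Theta f)(k)=S_+(k)f(k)+S_-(k)f(k+1).
\]
Since $(\omega S_-)(k)=(\omega S_+)(k+1)$, telescoping gives
\begin{equation}\label{eq:theta}
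L_\rho(\Theta f)=L'_\rho(\Theta f)=0.
\end{equation}
Moreover, $\Theta k^i=(J-i)k^{i+2}+{}$lower terms.

Fix $\sigma$, put $z=n_\sigma$, and let $r_1,r_2,r_3$ be the entries of $\rho$ on $\sigma$. The remaining $n_\tau$ have the form $z+a_1$, $z+a_2$, and $r_i-z$. Thus
\begin{equation}\label{eq:quad}
\Theta1=Jz^2-ez+r_1r_2r_3,\qquad e=r_1r_2+r_1r_3+r_2r_3-a_1a_2.
\end{equation}
If $\rho$ and $\rho-\sigma$ are in $\cM_+$, it follows that
\begin{equation}\label{eq:step}
\begin{pmatrix}L_{\rho-\sigma}(1)\\ L_{\rho-\sigma}(z)\end{pmatrix}
=\sgn(\sigma)\begin{pmatrix}0&1\\-r_1r_2r_3/J&e/J\end{pmatrix}
\begin{pmatrix}L_\rho(1)\\L_\rho(z)\end{pmatrix},
\end{equation}
and likewise for $L'$. We call a passage between $\rho$ and $\rho-\sigma$, in either direction, a \emph{step}.

For $\rho\in\cM_+$, define column vectors and a factorial ratio by
\[
v(\rho)=J!\,\bigl(L_\rho(1),L_\rho(k)\bigr)\in\ZZ^2,\quad v'(\rho)=J!\,\bigl(L'_\rho(1),L'_\rho(k)\bigr),\quad \Omega(\rho)=\frac{J!^3}{\prod\rho_{ij}!}.
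\]
For $\rho=0$ we have $\omega=(\sin\pi k/\pi k)^3$, so $v=(1,0)$ and $v'=(0,1)$. By induction, \eqref{eq:step} yields
\begin{equation}\label{eq:wronski}
\det(v(\rho),v'(\rho))=\pm\Omega(\rho).
\end{equation}
In particular, $v(\rho)\ne0$. The \emph{height} of $\rho$ is $h(\rho)=\log(\|v(\rho)\|/\gcd v(\rho))$. It is nonnegative, and it is zero if $F(\rho)=0$. With $V_p(\rho)=2\val_pv(\rho)-\val_p\Omega(\rho)$, we have
\begin{equation}\label{eq:product}
2h(\rho)=\log\frac{\|v(\rho)\|^2}{\Omega(\rho)}-\sum_pV_p(\rho)\log p.
\end{equation}

\subsection{Chambers}

A \emph{wall} is a hyperplane of magic squares $y$ on which one of the ten linear forms $y_{ij}$, $J(y)$ has a fixed integer value. A \emph{chamber} is a set with nonempty interior obtained by prescribing the integer parts of these ten forms. We consider only chambers with nonnegative entries. The \emph{defect} of row $i$ is $\lfloor J(y)\rfloor-\sum_j\lfloor y_{ij}\rfloor\in\{0,1,2\}$, and similarly for columns. Let $\delta$ be the sum of the row defects and $\delta_{\max}$ their maximum.

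The closure of every chamber contains a point of $\cM_+$. Indeed, in a row or column of defect $2$ all fractional parts exceed that of $J(y)$, whereas in one of defect $0$ none does. So two such lines cannot cross. Therefore no defect is $2$, or no defect is $0$, or the defects are $(2,1,0)$ and $(1,1,1)$ up to order. In each case there is a zero-one matrix whose line sums are the defects, and we add it to $\lfloor y\rfloor$.

For $m\in\cM_+$ and $i\in\{0,1,2\}$, let $\cC_i(m)$ be the chamber with $\lfloor y\rfloor=m$ and $\lfloor J(y)\rfloor=J(m)+i$. Changing one entry of $\lfloor y\rfloor$ by $\pm1$ in the definition of $\cC_1(m)$ gives a \emph{neighbor} of $\cC_1(m)$. It shares a facet with $\cC_1(m)$, as one sees from the fractional parts
\[
y_0=\frac18\begin{pmatrix}0&6&6\\6&3&3\\6&3&3\end{pmatrix}\quad\text{and}\quad\one-y_0.
\]

\begin{lemma}\label{lem:bound}
Let $0\ne\rho\in\cM_+$. Then $|V_p(\rho)|\le8\lfloor\log_p2J\rfloor$ for every prime $p$. If $p^2>2J$, then $\val_p\Omega=\delta$, and $v$ and $pv'$ have valuation at least $\delta_{\max}$, where the defects are those of $\rho/p$.
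\end{lemma}

\begin{proof}
Let $q$ run over $p,p^2,\dots$, and put $t_q(k)=\lfloor J/q\rfloor-\sum_\sigma\lfloor n_\sigma/q\rfloor$. The entries of a row involve each $n_\sigma$ exactly once, so $t_q(k)\ge\delta_{\max}(\rho/q)\ge0$.

If $\omega(k)\ne0$, then $\val_p(J!\,\omega(k))=\sum_qt_q(k)$, and $\omega'(k)/\omega(k)$ is a signed sum of harmonic numbers with indices at most $J$. If $\omega(k)=0\ne\omega'(k)$, then exactly one $n_\sigma$ is negative, say $n_\sigma=-u$. Here $u\le J/2$ and $\omega'(k)=\pm(u-1)!/\prod_{\tau\ne\sigma}n_\tau!$. As $\lfloor(u-1)/q\rfloor=-1-\lfloor-u/q\rfloor$, we get in both cases
\begin{equation}\label{eq:terms}
\val_p(J!\,\omega'(k))\ge\sum_{q\le2J}(t_q(k)-1).
\end{equation}
Together with $\val_p\Omega=\sum_q\delta(\rho/q)$, this proves the second claim. It also gives $\val_pv'\ge-l$ and $\val_p\Omega\le6l$, where $l=\lfloor\log_p2J\rfloor$. Now \eqref{eq:wronski} implies $0\le\val_pv\le\val_p\Omega+l$, and the first claim follows.
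\end{proof}

Any two points of $\cM$ are joined by a sequence of moves $\pm\sigma$ that stays within a bounded distance of the segment between them. Fix an absolute constant $C_0$ exceeding the resulting deviation of the ten forms. Call $\rho$ \emph{deep} for $p$ if its ten values have distance at least $C_0$ from $p\ZZ$.

\begin{proposition}\label{pro:chambers}
For each chamber $\cC$ there is an integer $V(\cC)$ such that, for all sufficiently large primes $p$, one has $V_p(\rho)=V(\cC)$ whenever $\rho$ is deep and $\rho/p\in\cC$. Moreover:
\begin{enumerate}
\item[(i)] $|V(\cC)|\le8$, $V(\cC_0(0))=0$, and $V(\cC_2(m))\ge0$.
\item[(ii)] $V(\cC_1(m))=-1$ if $F(m)\ne0$, and $V(\cC_1(m))=3$ if $F(m)=0$.
\item[(iii)] If $\cC$ is a neighbor of $\cC_1(m)$, then $|V(\cC)-V(\cC_1(m))|=1$.
\item[(iv)] Let $r\in\cM_+$ with $J(r)<p$, where $p$ is large in terms of $m$. Then the point of $\PP^1(\mathbb F_p)$ defined by $v(pm+r)$ is one of two points that depend only on $p$ and $r$.
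\end{enumerate}
\end{proposition}

\begin{proof}
A step leaves the chamber of $\rho/p$ only if $p$ divides $Jr_1r_2r_3$. Otherwise the matrix in \eqref{eq:step} is invertible modulo $p$, and $V_p$ does not change. By convexity, $V_p$ is constant on the deep points of a chamber. If $\val_p(Jr_1r_2r_3)=1$, then that matrix or its inverse is $p$-integral with a determinant of valuation one, and $V_p$ changes by $\pm1$. Once $V(\cC)$ is known to exist, this gives (iii) and $V(\cC_0(0))=0$, and Lemma~\ref{lem:bound} gives $|V(\cC)|\le8$.

We first show that, for $\rho=pm$ and large $p$,
\begin{equation}\label{eq:super}
J!\,\bigl(L_\rho(1),L_\rho(k/p)\bigr)\equiv v(m)\pmod{p^3}.
\end{equation}
The terms with $p\mid k$ sum to $v(m)$ modulo $p^3$, by Ljunggren's congruence $\binom{pa}{pb}\equiv\binom ab\pmod{p^3}$ for $p\ge5$. Now let $k=pk_1+i$ with $0<i<p$. The even $n_\sigma$ have residue $i$, and the odd ones have residue $p-i$. Since $i!\,(p-i)!\equiv(-1)^ii\pmod p$, we get $J!\,\epsilon\omega(k)\equiv p^3c(k_1)i^{-3}\pmod{p^4}$ with a $p$-integer $c(k_1)$ independent of $i$. As $\sum_ii^{-2}\equiv0\pmod p$, these terms do not contribute to \eqref{eq:super}.

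Let $U$ be the matrix whose first column is the left-hand side of \eqref{eq:super} and whose second column is $pJ!\,(L'_\rho(1),L'_\rho(k/p))$. It is $p$-integral by \eqref{eq:terms}, because $t_p(k)=3$ if $p\nmid k$. Its determinant $\pm\Omega(pm)$ is a $p$-adic unit.

Given $\cC$, choose $m\in\cM_+$ in its closure and $r\in\cM$ such that, for large $p$, the square $pm+r$ is deep and lies in $p\,\cC$. A fixed sequence of steps leads from $pm$ to $pm+r$. Hence
\[
(v,pv')(pm+r)=T(p)\,U,
\]
where $T$ is a matrix of rational functions depending only on $m$ and $r$. Let $p^a\mid p^b$ be the $p$-adic elementary divisors of $T(p)$. By Lemma~\ref{lem:bound} and \eqref{eq:wronski}, we have $a\ge\delta_{\max}$ and $a+b=\delta+1$, so $b-a\le3$. For each vector $w$ of valuation zero, $\val_pT(p)w\le b$, and therefore this valuation depends only on $w$ modulo $p^3$. By \eqref{eq:super}, it follows that $\val_pv(pm+r)=\val_pT(p)v(m)$. For large $p$, this is the order at zero of the fixed vector of rational functions $T\cdot v(m)$. Thus $V(\cC)$ exists.

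For (iv), note that by \eqref{eq:super} the vector $v(pm)$ defines the point $(1:0)$ modulo $p$ if $F(m)\ne0$, and $(0:1)$ otherwise. Write $r$ as a sum of permutations. The corresponding steps from $pm$ to $pm+r$ are invertible modulo $p$, and their reductions do not depend on $m$.

For (ii), put $\rho=p(m+\id)$ and $J=J(\rho)$. Then $v(\rho)=(A,pB)$, where $(A,B)$ is congruent to $J(m+\id)!\,(F(m+\id),F(m))$ modulo $p^3$. After the step to $\rho-\id$, the two entries in \eqref{eq:step}, multiplied by $J!$, are
\[
A_1=pB\quad\text{and}\quad B_1=p^2(uA+u'B),
\]
where $u$ is a $p$-adic unit and $u'$ is $p$-integral. Next, add an even permutation $\sigma\ne\id$. For this step the $r_i$ are units and $\val_pJ=1$. Inverting \eqref{eq:step} gives
\[
\val_pv(\rho-\id+\sigma)=\min\{\val_pA_1,\,1+\val_pB_1\}.
\]
This equals $1$ if $F(m)\ne0$. If $F(m)=0$, then $p^3\mid B$ and $A$ is a unit, so it equals $3$. The square $\rho-\id+\sigma$ lies in $p\,\cC_1(m)$, where $\delta=3$. It can be made deep without leaving its chamber by repeatedly adding both even permutations other than $\id$ and subtracting $\id$. This proves (ii).

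Finally, let $\rho=pm+(p-1)\one\in p\,\cC_2(m)$. For $k=pk_1+i$ with $0\le i<p$, the residues of the $n_\sigma$ are $i$ and $p-1-i$. Since $i!\,(p-1-i)!\equiv(-1)^{i+1}\pmod p$, we get $J!\,\epsilon\omega(k)\equiv p^2c(k_1)\pmod{p^3}$, independently of $i$. Summing over $i$ shows that $\val_pv(\rho)\ge3$, that is, $V_p(\rho)\ge0$. Subtracting permutations makes $\rho$ deep, which completes (i).
\end{proof}

We write $V(y)$ for the value of $V$ on the chamber containing $y$.

\section{Heights}\label{sec:heights}

Here we determine the directions in which $h(\rho)$ grows linearly. A magic square is \emph{positive} if all its entries are positive.

\subsection{The asymptotic height}

We need the following form of Perron's theorem \cite{Pi}: if $u_{n+1}=A_nu_n$ with nonzero vectors $u_n$ and matrices $A_n$ tending to an invertible matrix, then $\frac1n\log\|u_n\|$ converges.

\begin{proposition}\label{pro:H}
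There is a function $H\ge0$ on the positive magic squares, homogeneous of degree one, such that $h(\rho)/\lambda\to H(\xi)$ whenever $\lambda\to\infty$ and $\rho/\lambda\to\xi$. On each compact set,
\[
|H(\xi)-H(\tilde\xi)|=O(\varepsilon\log(1/\varepsilon))\quad\text{if }\|\xi-\tilde\xi\|\le\varepsilon\le\tfrac12.
\]
\end{proposition}

\begin{proof}
We treat the two terms of \eqref{eq:product} separately. Put $\hat v=\Omega^{-1/2}J!\,(L_\rho(1),L_\rho(k/J))$, so that the first term is $2\log\|\hat v\|+O(\log J)$. By \eqref{eq:step}, a step multiplies $\hat v$ by a matrix that, as $\rho/\lambda\to\xi$, tends to an invertible matrix depending continuously on $\xi$. So a step changes $\log\|\hat v\|$ by $O(1)$, locally uniformly in $\xi$. For integral $\xi$, Perron's theorem shows that $\frac1n\log\|\hat v(n\xi)\|$ converges. Together, these facts imply that the first term, divided by $\lambda$, tends to a locally Lipschitz function of $\xi$.

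Fix $Y>1$. By Lemma~\ref{lem:bound}, the primes $p\le\lambda/Y$ contribute $O(\lambda/Y)$ to the second term once $\lambda$ is large. The larger primes involve only finitely many chambers. Proposition~\ref{pro:chambers} and the prime number theorem, with $x=\lambda/p$, now give
\[
\frac1\lambda\sum_pV_p(\rho)\log p\longrightarrow\int_0^\infty V(x\xi)\,\frac{dx}{x^2}.
\]
The function $V$ is bounded and vanishes on $\cC_0(0)$. The set of $x\in[n,n+1]$ for which $x\xi$ and $x\tilde\xi$ lie in different chambers has measure $O(\varepsilon(n+1))$. Cutting off the integral at $1/\varepsilon$ yields the stated estimate.
\end{proof}

\subsection{Rays of small height}

Let $\xi\in\cM$ be positive. We say that $\xi$ is \emph{rigid} if there are integers $n_0,g\ge1$ and coprime polynomials $\varphi_0,\varphi_1\in\ZZ[j]$ such that $v((n_0+gj)\xi)$ is proportional to $(\varphi_0(j),\varphi_1(j))$ for all $j\ge0$. Let $X_\xi$ be the set of $x\ge0$ such that $x\xi$ lies in some chamber $\cC_0(m)$. This set has period one. It is essential below that $\eta$ does not depend on the size of $\xi$.

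\begin{lemma}\label{lem:rigid}
For each $\theta\in(0,1]$ there is some $\eta>0$ with the following property. If $\xi\in\cM$ is positive, $X_\xi\cap[0,1]$ has measure at least $\theta$, and $H(\xi)<\eta$, then $\xi$ is rigid.
\end{lemma}

\begin{proof}
Choose an integer $\kappa\ge32/\theta$ such that $\log(6e\kappa(\kappa+1))/(\kappa+1)\le\theta^2/64$, and set $\eta=\theta^2/(384\kappa^2)$. Let $D$ be a large integer, and put
\[
\mu=(\kappa+1)D,\qquad N=3\kappa\mu,\qquad P=\theta\mu/8.
\]
Error terms refer to $D\to\infty$ with $\xi$ fixed. Let $(x_n,y_n)$ be a primitive integer vector proportional to $v(n\xi)$. Consider the matrix with rows indexed by $N<n\le2N$ and with the $\mu$ columns
\[
\binom ni\,x_n^{\,j}\,y_n^{\,\kappa-j}\qquad(0\le i<D,\ 0\le j\le\kappa).
\]

We claim that every maximal minor $\Delta$ vanishes. Since $\binom ni\le(2eN/D)^D$, Proposition~\ref{pro:H} gives
\begin{equation}\label{eq:upper}
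\log|\Delta|\le\mu\bigl(D\log(2eN/D)+2N\kappa\eta\bigr)+o(\mu^2)\le\tfrac{2}{64}\theta^2\mu^2+o(\mu^2).
\end{equation}
Let $p$ be a prime with $D<p\le P$. Modulo $p$, the numbers $\binom ni$ depend only on $n$ modulo $p$. By Proposition~\ref{pro:chambers}(iv), the rows with $n/p\in X_\xi$ therefore lie on at most $2p$ lines modulo $p$. (The squares $m$ that occur are bounded independently of $D$.) So $\val_p\Delta$ is at least the number of such rows of $\Delta$ minus $2p$. For each $n$, the prime number theorem gives
\[
\sum_{\substack{D<p\le P\\ n/p\in X_\xi}}\log p=n\int_{X_\xi\cap[n/P,\,n/D]}\frac{dx}{x^2}+o(\mu)\ge\theta\Bigl(\frac{n}{n/P+1}-D\Bigr)+o(\mu)\ge\frac{\theta P}2+o(\mu),
\]
uniformly in $n$. Here we used $n/P\ge3$ and $D\le P/4$. If $\Delta\ne0$, it follows that
\[
\log|\Delta|\ge\tfrac12\theta P\mu-P^2+o(\mu^2)=\tfrac3{64}\theta^2\mu^2+o(\mu^2),
\]
which contradicts \eqref{eq:upper}. This proves the claim.

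Thus there is a nonzero polynomial $\Phi(n;x,y)$ over $\QQ$, of degree less than $D$ in $n$ and homogeneous of degree $\kappa$ in $x,y$, that vanishes at all points $Q_n=(n;x_n,y_n)$ with $N<n\le2N$. Let $\Phi_1,\dots,\Phi_l$ be its irreducible factors involving $x$ or $y$, so $l\le\kappa$. For all but at most $D$ of these $n$, we can choose a factor $\Phi_{i(n)}$ vanishing at $Q_n$.

By \eqref{eq:step}, $v((n+1)\xi)$ is proportional to $T(n)v(n\xi)$, where $T$ is a polynomial matrix that is invertible for $n\ge1$ and whose degree $d_0$ depends only on $\xi$. Let $\Phi_i^*$ be the irreducible polynomial obtained from $\Phi_i(n+1;T(n)(x,y))$ by removing its content in $\QQ[n]$. Then $\Phi_i(Q_{n+1})=0$ if and only if $\Phi_i^*(Q_n)=0$. By B\'ezout's theorem on $\PP^1\times\PP^1$, the pairs $\Phi_i,\Phi_j^*$ that are not proportional have at most $2\kappa D+d_0\kappa^2$ common zeros in total. Consequently, $\Phi_{i(n)}$ and $\Phi^*_{i(n+1)}$ are defined and proportional for all but $2\mu+O(1)$ values of $n$ in our range.

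As $N=3\kappa\mu$, this holds for $\kappa$ consecutive values of $n$. Two of the $\kappa+1$ indices involved coincide, say $i(n_0)=i(n_0+g)=i$. Then $\Phi_i$ is fixed, up to a scalar, by $g$ applications of $*$, and so it vanishes at $Q_{n_0+gj}$ for all $j\ge0$. By Hilbert's irreducibility theorem, $\Phi_i$ must be linear in $x,y$. Hence $\xi$ is rigid.
\end{proof}

To identify the rigid squares, we look at the first few chambers on a ray.

\begin{lemma}\label{lem:first}
Let $\xi$ be positive and not mirrored. Then, for some $x<4/J(\xi)$, the square $x\xi$ lies in the interior of $\cC_1(m)$ or of one of its neighbors, where $m$ is either a permutation or a sum of two distinct permutations of the same parity. In both cases $F(m)\ne0$.
\end{lemma}

\begin{proof}
Write $\xi=\sum n_\sigma\sigma$. In one parity class, let the $n_\sigma$ lie $0\le a\le a'$ below their maximum, and in the other $0\le b\le b'$ below theirs. Each of the six bijections between the classes is multiplication by a transposition on the left or right. So $(a,a')=(b,b')$ would make $\xi$ mirrored, and we may assume $(a,a')<(b,b')$ lexicographically.

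Let $\sigma_1,\sigma_2,\sigma_3$ be the permutations belonging to $0,b,b'$, and let $w$ be the largest entry of $\xi$. The entries on $\sigma_1$ are $w,w-a,w-a'$. Those on $\sigma_2$ and $\sigma_3$ are smaller by $b$ and $b'$, respectively. Furthermore,
\[
J=3w-a-a'-b-b'\quad\text{and}\quad w>a'+b'.
\]
We take $1/x$ slightly smaller than a number $u$ chosen as follows. In each case, the inequalities are direct consequences of the last display.

If $a<b$, let $u=\min\{w-a,J/2\}$. Then $w-b<u$, $w<2u$, and $2u\le J<3u$. So $\lfloor xJ\rfloor=2$, and $\lfloor x\xi\rfloor$ is $\sigma_1$ with at most one entry removed.

If $a=b$ and $a'<2a$, let $u=w-a'$. Then $w<2u$ and $2u<J<3u$. So $\lfloor xJ\rfloor=2$, and $\lfloor x\xi\rfloor$ is $\sigma_1$ together with the position of the entry $w-b$ on $\sigma_2$.

If $a=b$ and $2a\le a'$, let $u=\min\{w-a',J/3\}$. Then $w-b'<u\le w-2a$, $w<2u$, and $3u\le J<4u$. So $\lfloor xJ\rfloor=3$, and $\lfloor x\xi\rfloor$ is $\sigma_1+\sigma_2$ with at most one entry removed.

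Finally, $m$ has a zero entry, so the sum $F(m)$ has a single nonzero term.
\end{proof}

\begin{proposition}\label{pro:mirror}
Every rigid square is mirrored.
\end{proposition}

\begin{proof}
Let $\xi$ be rigid, and write $v((n_0+gj)\xi)=\lambda_j(\varphi_0(j),\varphi_1(j))$ and $\Omega_j=\Omega((n_0+gj)\xi)$. Put $\zeta=g\xi$. We may replace $g$ by any multiple, so assume that all entries of $\zeta$ are at least $2$.

The steps from $j$ to $j+1$ are invertible over the ring obtained from $\QQ[j]$ by inverting all linear polynomials. Since $\varphi_0$ and $\varphi_1$ are coprime, $\lambda_{j+1}/\lambda_j$ is given by a unit of this ring. Hence
\[
\Bigl(\frac{\lambda_{j+1}}{\lambda_j}\Bigr)^2\frac{\Omega_j}{\Omega_{j+1}}=c\prod_{a\in\QQ}(j-a)^{e_a}
\]
with $c\in\QQ^\times$ and finitely many nonzero integers $e_a$. For large $p$, the values $\varphi_0(j)$ and $\varphi_1(j)$ are never both divisible by $p$. So the valuation of this product is the change of $V_p$ from $j$ to $j+1$.

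Let $q$ be a common denominator of the numbers $a$ that occur. If $p\equiv\pm1\pmod q$, then the integers $j\equiv a\pmod p$ are those in $a+p(\ZZ\mp a)$. By Dirichlet's theorem, there are arbitrarily large primes of both kinds. As $V$ does not depend on $p$, the jump of the step function $f(x)=V(x\zeta)$ at $x\in(0,1)$ equals both
\[
\sum_{a\in-x+\ZZ}e_a\quad\text{and}\quad\sum_{a\in x+\ZZ}e_a.
\]
Thus the jumps at $x$ and $1-x$ agree, and outside a finite set
\begin{equation}\label{eq:reflect}
f(x)+f(1-x)=c_0
\end{equation}
is constant.

We now apply Proposition~\ref{pro:chambers}. The reflection $y\mapsto\zeta-y$ takes the interior of $\cC_i(m)$ to that of $\cC_{2-i}(\zeta-\one-m)$, and it takes neighbors to neighbors. The ray $x\zeta$ starts in $\cC_0(0)$, so $c_0\ge0$ by (i). It next enters $\cC_1(0)$, where $V=-1$. So $V(\cC_1(\zeta-\one))=c_0+1\ge1$, and (ii) forces
\[
F(\zeta-\one)=0\quad\text{and}\quad c_0=2.
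\]

Suppose that $\xi$ is not mirrored, and let $m$ be as in Lemma~\ref{lem:first}. By (ii) and (iii), $V\le0$ on the chamber found there. By \eqref{eq:reflect}, $V\ge2$ on its reflection, and therefore $F(\zeta-\one-m)=0$. The same holds for all multiples of $\zeta$. Thus
\[
F(\rho)=F(\rho-m)=0\qquad\text{for }\rho=n\zeta-\one,\ n\ge1.
\]
If $m$ is a permutation, then \eqref{eq:shift} gives $v(\rho)=0$, which is impossible. Otherwise $m=\sigma_1+\sigma_2$. Use \eqref{eq:quad} for the third permutation of the same parity. Then $L_\rho(1)=0\ne L_\rho(z)$, and
\[
0=L_\rho\bigl((z+a_1)(z+a_2)\bigr)=(e/J+a_1+a_2)L_\rho(z).
\]
So the polynomial $e+J(a_1+a_2)$ in $n$ vanishes identically. But at $n=0$ we have $r_i=-1$ and $a_i=0$, so its value is $3$. This contradiction completes the proof.
\end{proof}

\subsection{Positivity of the height}

We can now pass from rational directions to all real ones.

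\begin{theorem}\label{thm:height}
A positive real magic square $\xi$ satisfies $H(\xi)=0$ if and only if it is mirrored.
\end{theorem}

\begin{proof}
A mirrored square is a limit of rescaled mirrored integer squares with odd line sum. These have height zero, so $H(\xi)=0$.

Conversely, assume that $H(\xi)=0$ and that $\xi$ is not mirrored. By Dirichlet's approximation theorem, for each integer $Q\ge2$ there are $1\le q\le Q^5$ and $\xi_Q\in\cM$ with $\|\xi_Q-q\xi\|=O(1/Q)$. For large $Q$, the square $\xi_Q$ is positive and not mirrored. Proposition~\ref{pro:H} gives
\[
H(\xi_Q)=qH(\xi_Q/q)=O\Bigl(\frac{\log(qQ)}Q\Bigr)\longrightarrow0.
\]

Choose a ball $B$ about the origin such that $\xi/(2J(\xi))+2B$ lies in the interior of $\cC_0(0)$. By the pigeonhole principle on the torus $(\cM\otimes\mathbb R)/\cM$, the set of $x\in[0,1]$ with $x\xi_Q\in B+\cM$ has measure at least some $\theta>0$ that depends only on $B$. For large $Q$, the translate of this set by $1/(2J(\xi_Q))$ lies in $X_{\xi_Q}$. Hence Lemma~\ref{lem:rigid} shows that $\xi_Q$ is rigid for large $Q$. This contradicts Proposition~\ref{pro:mirror}.
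\end{proof}

Call a nonzero magic square \emph{$\varepsilon$-generic} if all its entries are at least $\varepsilon J>0$ and any two rows, as well as any two columns, differ by at least $\varepsilon J$ in some entry. The $\varepsilon$-generic squares with $J=1$ form a compact set, so we obtain the following result.

\begin{corollary}\label{cor:zeros}
For each $\varepsilon>0$ there are $c>0$ and $J_0$ such that $h(\rho)\ge cJ$ for every $\varepsilon$-generic $\rho\in\cM_+$ with $J\ge J_0$. In particular, only finitely many Clebsch--Gordan coefficients with an $\varepsilon$-generic Regge square vanish.
\end{corollary}

\section{Artinian monomial almost complete intersections}\label{sec:aci}

From now on, $K$ has characteristic zero and $I=(x^a,y^b,z^c,x^\alpha y^\beta z^\gamma)$ with $0<\alpha<a$, $0<\beta<b$, and $0<\gamma<c$. Set $J=\alpha+\beta+\gamma$, $d=\frac13(a+b+c+J)$, and $M=d-J$. The matrix
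\[
\rho(I)=\begin{pmatrix}d-a&d-b&d-c\\ \alpha&\beta&\gamma\\ a+\beta+\gamma-d&\alpha+b+\gamma-d&\alpha+\beta+c-d\end{pmatrix}
\]
is a magic square with line sum $J$, and $M$ is the side length of the inner puncture in \cite{CN}. We use the following known facts, which build on \cite{BK,MMN}.

\begin{theorem}[{\cite[Theorem 4.10, Propositions 4.7 and 4.21]{CN}}]\label{thm:CN}
The algebra $R/I$ has the weak Lefschetz property unless $\rho(I)\in\cM_+$ and $M\ge0$. If these two conditions hold, then the syzygy bundle of $I$ is semistable, and one of the following occurs:
\begin{enumerate}
\item[(i)] $R/I$ has the weak Lefschetz property, $[R/(I,x+y+z)]_{d-1}=0$, and the generic splitting type is $(-d,-d,-d)$.
\item[(ii)] $R/I$ fails the property, $[R/(I,x+y+z)]_{d-1}$ has dimension one, and the generic splitting type is $(-d-1,-d,-d+1)$.
\end{enumerate}
\end{theorem}

\subsection{Presence of the weak Lefschetz property}

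Let $\cP_i\subset\QQ[k]$ be the space of polynomials of degree at most $i$, and write $[n]_i=n(n-1)\cdots(n-i+1)$. If $\rho(I)\in\cM_+$ and $M\ge1$, we put
\[
\rho^+=\rho(I)+(M-1)\one\quad\text{and}\quad J^+=J+3(M-1).
\]

\begin{proposition}\label{pro:hankel}
Assume $\rho(I)\in\cM_+$. If $M=0$, then $R/I$ has the weak Lefschetz property. If $M\ge1$, then $\dim_K[R/(I,x+y+z)]_{d-1}$ is the dimension of the radical of the form $(f,g)\mapsto L_{\rho^+}(fg)$ on $\cP_{M-1}$.
\end{proposition}

\begin{proof}
We may assume $K=\QQ$. Let $(A,B,C)$ be the first row of $\rho(I)$, and put $m=M-1$. The space in question is dual to the space of forms of degree $d-1$ in $X,Y,Z$ that are annihilated by $(I,x+y+z)$, acting by differentiation. A form is annihilated by $x+y+z$ if and only if it is a binary form in $Y-Z$ and $Z-X$. Such a form is annihilated by $x^a$ if and only if it is divisible by $(Y-Z)^A$, and similarly for $y^b$ and $z^c$. Since $A+B+C=J$, the forms satisfying these four conditions have the basis
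\[
G_j=(Y-Z)^A(Z-X)^{B+j}(X-Y)^{C+m-j}\qquad(0\le j\le m).
\]
It is empty if $M=0$. Applying $x^\alpha y^\beta z^\gamma$ to a combination $G$ of the $G_j$ gives a form of degree $m$ in the differences of the variables. This form is zero if and only if it vanishes at $X=0$, that is, if and only if the coefficients of $X^\alpha Y^{\beta+i}Z^{\gamma+m-i}$ in $G$ vanish for $0\le i\le m$.

Expand a power of the determinant with rows $(T_1,T_2,T_3)$, $(X,Y,Z)$, and $(1,1,1)$. This shows that the above coefficient in $G_j$ equals $A!\,(B+j)!\,(C+m-j)!\,F(\rho^{(i,j)})$, where the first two rows of $\rho^{(i,j)}$ are $(A,B+j,C+m-j)$ and $(\alpha,\beta+i,\gamma+m-i)$. Writing permutations in one-line notation, we have
\[
\rho^+-\rho^{(i,j)}=i\cdot\sigma_{132}+(m-i)\cdot\sigma_{123}+j\cdot\sigma_{312}+(m-j)\cdot\sigma_{213}.
\]
By \eqref{eq:shift}, therefore, $F(\rho^{(i,j)})=(-1)^{i+m-j}L_{\rho^+}(f_ig_j)$, where
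\[
f_i=[n_{132}]_i[n_{123}]_{m-i}\quad\text{and}\quad g_j=[n_{312}]_j[n_{213}]_{m-j}.
\]
Since $n_{132}+n_{123}=A+m\ge m$, the values of the $f_i$ at $n_{132}=0,\dots,m$ form an invertible triangular matrix. So the $f_i$ are a basis of $\cP_m$. The same is true for the $g_j$, and the claim follows.
\end{proof}

We need a lemma in the spirit of the Rodrigues formula.

\begin{lemma}\label{lem:rodrigues}
Let $i\ge1$, and let $\rho\in\cM_+$ have line sum $J$ and all entries at least $i-1$. If a polynomial $\pi\ne0$ satisfies $\deg\pi+i\le J+2$ and $\pi\cP_{i-1}\subset\Theta\cP_{J-1}$, then $\deg\pi\ge2i$.
\end{lemma}

\begin{proof}
On $\cP_{J-1}$, the operator $\Theta$ raises degrees by exactly two. So $\pi=\Theta f$ with $\deg f=\deg\pi-2$, which settles the case $i=1$. Let $i\ge2$. For $q\in\cP_{i-1}$, we have
\[
\Theta(fq)-q\,\Theta f=S_-(k)f(k+1)\bigl(q(k+1)-q(k)\bigr).
\]
Hence $S_-(k)f(k+1)\cP_{i-2}\subset\Theta\cP_{J-1}$. The entries of $\rho$ are positive, so $S_+$ and $S_-$ are coprime. Thus an equation $S_-\psi=\Theta g$ forces $g=S_-g_1$, and then
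\[
\psi=S_+(k)g_1(k)+S_-(k+1)g_1(k+1).
\]
The right-hand side is $\Theta g_1$ for the square $\rho-\one$. By induction, applied to $\rho-\one$ and $f(k+1)$, we get $\deg f\ge2i-2$.
\end{proof}

\begin{proposition}\label{pro:small}
There is an absolute constant $C_1$ such that $h(\rho^+)\le C_1M\log J$ whenever $R/I$ fails the weak Lefschetz property and $M\le J$.
\end{proposition}

\begin{proof}
All operators and sums below refer to $\rho^+$. By Theorem~\ref{thm:CN} and Proposition~\ref{pro:hankel}, the radical of $L(fg)$ on $\cP_{M-1}$ is spanned by one polynomial $\pi$. Consider
\[
\cD f=\Theta\bigl(f(k-1)-f(k)\bigr)+(M-1)(J^+-M+2)\,kf,
\]
a Heun operator of Hahn type in the sense of \cite{VZ}. The coefficient of $k^M$ in $\cD k^{M-1}$ is zero, so $\cD$ preserves $\cP_{M-1}$. Summation by parts gives
\[
L\bigl(g\cdot\Theta(f(k-1)-f(k))\bigr)=L\bigl(S_-\cdot(f(k+1)-f(k))(g(k+1)-g(k))\bigr).
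\]
Hence $\cD$ is self-adjoint and preserves the radical. Thus $\pi$ is an eigenvector of $\cD$ with a rational eigenvalue.

Use the basis $[k]_i$, and note that $k$ divides $S_+$. In this basis, the operators $\cD$, $\Theta$, and multiplication by $k$ are band matrices of bounded width. In degrees at most $2M$, their entries are integers of size $J^{O(1)}$. So the eigenvalue of $\pi$ is an integer of size $J^{O(1)}$. Its eigenspace is a line: for $i<M-1$, the polynomial $\cD k^i$ has the nonzero leading coefficient $(M-1-i)(J^+-M+2-i)$ in degree $i+1$, so every eigenvector has degree exactly $M-1$. By Cramer's rule, we may choose $\pi$ with integer coordinates of size $J^{O(M)}$.

For $0\le j<M$, reduce $k^j\pi$ modulo the polynomials $\Theta[k]_i$ with $i\le2M-4$. Their leading coefficients $J^+-i$ are nonzero. After clearing denominators, the remainder is $b_0+b_1k$ with integers $b_0,b_1$ of size $J^{O(M)}$. By Lemma~\ref{lem:rodrigues} with $i=M$, the remainder is nonzero for some $j$. As $L(k^j\pi)=0$, Equation~\eqref{eq:theta} gives $b_0L(1)+b_1L(k)=0$. Hence $v(\rho^+)$ is proportional to $(b_1,-b_0)$, and the bound follows.
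\end{proof}

Comparing the two estimates for the height gives our main result.

\begin{theorem}\label{thm:wlp}
For each $\varepsilon>0$ there are $c>0$ and $J_0$ such that $R/I$ has the weak Lefschetz property whenever
\[
\rho(I)\text{ is $\varepsilon$-generic},\qquad J\ge J_0,\qquad\text{and}\qquad M\le\frac{cJ}{\log J}.
\]
\end{theorem}

\begin{proof}
Suppose that $R/I$ fails the property. Then $\rho(I)\in\cM_+$ and $M\ge1$. If $c$ is small, then $J\le J^+\le2J$, and so $\rho^+$ is $\varepsilon/2$-generic. For large $J$, Corollary~\ref{cor:zeros} gives $h(\rho^+)\ge c'J$, where $c'>0$ depends only on $\varepsilon$. On the other hand, $h(\rho^+)\le C_1cJ$ by Proposition~\ref{pro:small}. This is a contradiction if $c<c'/C_1$.
\end{proof}

Both conditions in the definition of $\varepsilon$-genericity are needed. For $M=1$, Proposition~\ref{pro:hankel} says that $R/I$ fails the weak Lefschetz property if and only if $F(\rho(I))=0$. This happens for all mirrored squares with odd line sum. It also happens for infinitely many nontrivial squares whose smallest entry is $1$ or $2$ (see \cite{RVSR,Pa}).

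\subsection{Level almost complete intersections}

The algebra $R/I$ is level if and only if $a-\alpha=b-\beta=c-\gamma$ (see \cite[Proposition 6.1]{MMN}). Call this common value $t$, and put $s=\frac13(\alpha+\beta+\gamma)$. Then $M=t-s$ and
\[
\rho(I)=\begin{pmatrix}2s-\alpha&2s-\beta&2s-\gamma\\ \alpha&\beta&\gamma\\ s&s&s\end{pmatrix}.
\]

\begin{conjecture}[{\cite[Conjecture 6.8]{MMN}, \cite[Conjecture 4.13]{CN}}]\label{conj}
Let $s\le t$ be integers and $0<\alpha\le\beta\le\gamma\le2s$. Apart from $(\alpha,\beta,\gamma,t)=(2,9,13,9)$ and $(3,7,14,9)$, the algebra $R/I$ fails the weak Lefschetz property exactly when $t$ is even, $s$ is odd, and two of $\alpha,\beta,\gamma$ coincide.
\end{conjecture}

\begin{corollary}\label{cor:level}
For each $\varepsilon>0$ there are $c>0$ and $s_0$ such that the level algebra $R/I$ has the weak Lefschetz property, as Conjecture~\ref{conj} predicts, whenever
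\[
s\ge s_0,\qquad\min\{\alpha,\ \beta-\alpha,\ \gamma-\beta,\ 2s-\gamma\}\ge\varepsilon s,\qquad\text{and}\qquad t\le s+\frac{cs}{\log s}.
\]
\end{corollary}

\begin{proof}
The square $\rho(I)$ is $\varepsilon/3$-generic, so Theorem~\ref{thm:wlp} applies.
\end{proof}

\begin{example}
The two exceptions in Conjecture~\ref{conj} have $s=8$ and $M=1$, and their squares differ only in the order of rows and columns. They are the single zero of the $3j$-symbol $\left(\begin{smallmatrix}8&8&8\\-6&1&5\end{smallmatrix}\right)$. By Corollary~\ref{cor:level}, for each fixed $M$, only finitely many of the level algebras with $(\alpha,\beta,\gamma)=n\cdot(2,9,13)$ fail the weak Lefschetz property. The same holds for the multiples of any triple with $0<\alpha<\beta<\gamma<2s$.
\end{example}

\begin{remark}\label{rem:open}
Our results leave Conjecture~\ref{conj} open in two ranges. The first consists of the punctures with $M>cs/\log s$, where Proposition~\ref{pro:small} is too weak. The second consists of the triples for which one of $\alpha$, $\beta-\alpha$, $\gamma-\beta$, and $2s-\gamma$ is small compared with $s$. In addition, we have not computed $c$ or $s_0$, so we cannot list the finitely many possible exceptions for a given $\varepsilon$.
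\end{remark}

\subsection{Splitting type}

In \cite{CN}, the generic splitting type of the syzygy bundle of $I$ is determined except when the bundle is semistable and $d$ is an integer. Theorems~\ref{thm:CN} and~\ref{thm:wlp} settle this case for small punctures and generic squares.

\begin{corollary}
If $d$ is an integer, $M\ge0$, and the hypotheses of Theorem~\ref{thm:wlp} hold, then the syzygy bundle of $I$ has generic splitting type $(-d,-d,-d)$.
\end{corollary}

\end{document}
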